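\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{notations}{Notations}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\real{\mathbb{R}}
\def\D{\mathbb{D}}
\def\sumj{\sum_{j=1}^d}

\title{The fractional It\^o-Tanaka trick: a proof by the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a short proof of the It\^o-Tanaka-Wentzell formula of Coutin, Duboscq and R\'eveillac for an adapted random field averaged along a fractional Brownian motion. Against a test function, the formula is It\^o's product rule for two real martingales. The hypotheses and function spaces are those of the original theorem, in whose displayed formula we correct two misprinted terms.
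\end{abstract}

\noindent
\textbf{Keywords:} It\^o-Tanaka trick, fractional Brownian motion, Clark-Ocone formula.\\
\textit{AMS Mathematics Subject Classification: 60H07 (Primary); 60G22, 60H05 (Secondary)}

\section{Introduction}

The ordinary differential equation
\[
x_t=x_0+\int_0^t b(r,x_r)\,dr,\qquad t\in[0,T],\quad x_0\in\real^d,
\]
may have several solutions when $b$ is not Lipschitz. For $d=1$, $x_0=0$ and $b(x)=2\sqrt{|x|}$, it is solved by both $0$ and $t^2$. Adding a Brownian motion $B$ restores uniqueness for bounded measurable drifts \cite{Zvonkin,Veretennikov}, and even for some unbounded ones \cite{KrylovRockner}. The \textit{It\^o-Tanaka trick} \cite{FGP} explains this effect. In its simplest form it says that
\begin{equation}
\label{eq:classical}
\int_0^T f(r,B(r)+x)\,dr=-U(0,x)-\int_0^T\nabla U(r,B(r)+x)\cdot dB(r),
\end{equation}
where $\partial_tU+\frac12\Delta U=f$ and $U(T,\cdot)=0$. Since $U$ has two more derivatives than $f$, the time average on the left is smoother in $x$ than $f$.

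The usual derivation of (\ref{eq:classical}) needs a deterministic field and a semimartingale noise. Duboscq and R\'eveillac \cite{DR} allowed random fields by means of a backward stochastic PDE. Catellier and Gubinelli \cite{CG} obtained regularization by a fractional Brownian motion (fBm) $W^H$ with a different method. Coutin, Duboscq and R\'eveillac \cite[Theorem 1]{CDR} then removed both restrictions, with a four-term analogue of (\ref{eq:classical}) for adapted, Malliavin differentiable fields evaluated along $W^H$. Their proof discretizes time and expands the increments of two auxiliary processes to third order. It passes to the limit in fifteen sums, and finally extends the result from smooth fields by density.

The purpose of this note is to prove their theorem without discretization, Taylor expansion or a preliminary smooth case. Here is the idea. For a test function $\psi$,
\begin{equation}
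\label{eq:idea}
\int_{\real^d} f(r,W^H(r)+x)\,\psi(x)\,dx=\int_{\real^d}\underbrace{f(r,y)}_{F}\;\underbrace{\psi(y-W^H(r))}_{G}\,dy .
\end{equation}
The composition has become a product. Freeze $(r,y)$. Then $F$ and $G$ are the values at $u=r$ of the martingales $F_u=\E[F|\mathcal F_u]$ and $G_u=\E[G|\mathcal F_u]$, so that
\[
FG=F_0G_0+\int_0^rF_u\,dG_u+\int_0^r d[F,G]_u+\int_0^rG_u\,dF_u .
\]
Integrated in $(r,y)$, these four terms are the four terms of the theorem. The Sobolev bounds then follow from a single application of H\"older's inequality.

Two terms are misprinted in the formula displayed in \cite[Theorem 1]{CDR}, which is false if read literally. We prove the formula that the proof in \cite{CDR} arrives at, under the same assumption and in the same space. Remark \ref{rem:misprints} gives the details.

Let us comment on the closest earlier arguments. For \emph{deterministic} fields, Galeati and Gubinelli \cite[Section 3.2]{GG} have a short proof. They take $f$ smooth, apply the Clark-Ocone formula to $f(r,W^H(r)+x)$ with $r$ frozen, and integrate in $r$. We keep the freezing of $r$, which is also sketched in the introduction of \cite{CDR}. For a random field, however, $f(r,\cdot)$ is correlated with the noise on $[u,r]$, and the conditional expectations in that argument are no longer given by the heat semigroup. Identity (\ref{eq:idea}) removes this obstacle, because $f$ and $W^H$ are then conditioned separately. Multiplying by a shifted test function and using the stochastic Fubini theorem is a classical way to prove the It\^o-Wentzell formula; see Krylov \cite[Section 3]{Krylov}. Our observation is that this device, applied to the two martingales above, gives the fractional formula directly for irregular $f$. The Sobolev estimates are essentially those of \cite{CDR}, grouped so that one kernel bound serves for all four terms.

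Section \ref{section:notations} fixes the notations and recalls the standard tools. The theorem is stated in Section \ref{section:main} and proved in Section \ref{section:proof}. No result of \cite{CDR} is used.

\section{Notations and preliminaries}
\label{section:notations}

\subsection{General notations}

We fix $T>0$, $d\geq1$ and $p\in[2,\infty)$, and write $p'=p/(p-1)$ and $a_+=\max(a,0)$. The bracket $\langle\cdot,\cdot\rangle$ is the pairing of tempered distributions with Schwartz functions on $\real^d$. The heat semigroup is $P_\tau=e^{\tau\Delta/2}$.

Let $\Lambda=(1-\Delta)^{1/2}$. For $s\in\real$, the space $W^{s,p}$ consists of the tempered distributions $h$ with
\[
\|h\|_{s,p}:=\|\Lambda^sh\|_{L^p(\real^d)}<\infty .
\]
Translations act on it as a strongly continuous group of isometries. We use three standard facts \cite[Chapter 6]{BL}: $W^{s,p}$ embeds continuously in $W^{s',p}$ for $s'\leq s$; each $\partial_j:W^{s+1,p}\to W^{s,p}$ is bounded; and
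\begin{equation}
\label{eq:interpolation}
\|h\|_{s+\theta a,p}\leq C\,\|h\|_{s,p}^{1-\theta}\,\|h\|_{s+a,p}^{\theta},\qquad a>0,\quad\theta\in[0,1].
\end{equation}

\subsection{The fractional Brownian motion}

Let $B=(B_1,\dots,B_d)$ be a two-sided Brownian motion with $B(0)=0$, and let $(\mathcal F_u)_{u\leq T}$ be its augmented natural filtration. We write $\E_u=\E[\,\cdot\,|\mathcal F_u]$ and denote the predictable $\sigma$-field by $\mathcal P$. Conditional expectations depending on parameters are taken in jointly measurable versions, predictable in $(u,\omega)$.

For $H\in(0,1)$, with the convention $a_+^{H-1/2}=0$ for $a\leq0$, the fBm is
\[
W^H(r)=\int_{-\infty}^r\big[(r-v)^{H-1/2}-(-v)_+^{H-1/2}\big]\,dB(v),\qquad r\in[0,T].
\]
For $0\leq u\leq r$ we split it as in \cite{CDR}:
\[
W^H(r)=\int_u^r(r-v)^{H-1/2}\,dB(v)+W^{2,H}(u,r),\qquad W^{2,H}(u,r):=\E_u[W^H(r)].
\]
The first summand is independent of $\mathcal F_u$. It is a centred Gaussian vector with covariance $\frac1{2H}(r-u)^{2H}I_d$. Hence, for every bounded Borel function $\psi$,
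\begin{equation}
\label{eq:conditioning}
\E_u\big[\psi(y-W^H(r))\big]=\big(P_{\frac1{2H}(r-u)^{2H}}\psi\big)\big(y-W^{2,H}(u,r)\big).
\end{equation}

\subsection{Malliavin-Sobolev spaces}
\label{section:Malliavin}

We denote by $D=(D^1,\dots,D^d)$ the Malliavin derivative with respect to $B$. It is a closed operator on its usual domain $\D^{1,2}\subset L^2(\Omega)$ \cite[Section 1.2]{Nualart}.

\begin{defi}
A \emph{cylindrical field} has the form $f(r,x)=\varphi(r,B(\gamma_1),\dots,B(\gamma_n),x)$, where $\gamma_i\in[0,T]$, $\varphi$ is measurable and each $\varphi(r,\cdot)$ is a Schwartz function. For $s\in\real$ set
\[
\|f\|_{\D_p^{1,s,p}}^p:=\int_0^T\E\|f(r)\|_{s,p}^p\,dr+\sumj\int_0^T\!\!\int_0^T\E\|D^j_uf(r)\|_{s,p}^p\,du\,dr .
\]
The space $\D_p^{1,s,p}$ is the completion of the set of cylindrical fields with finite norm. An element $f$ is \emph{adapted} if $f(r)$ is $\mathcal F_r$-measurable for almost every $r$.
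\end{defi}

In \cite{CDR} the functions $\varphi(r,\cdot)$ have compact support. Allowing Schwartz functions can only enlarge the space. It also makes it evident that $\Lambda^s$ is an isometry of $\D_p^{1,s,p}$ onto $\D_p^{1,0,p}$ which commutes with $D$.

For $s=0$, the expression above is an integral over $(r,y)\in[0,T]\times\real^d$. Since $p\geq2$, a Cauchy sequence of cylindrical fields has a subsequence that is Cauchy in $\D^{1,2}$ at almost every $(r,y)$. Consequently, as also noted in \cite{DR}, every $f\in\D_p^{1,0,p}$ satisfies
\begin{equation}
\label{eq:pointwise}
f(r,y)\in\D^{1,2}\quad\text{and}\quad D\big(f(r,y)\big)=(Df)(r,y)\qquad\text{for almost every }(r,y).
\end{equation}

\subsection{Clark-Ocone formula and stochastic integrals}

For $F\in\D^{1,2}$, the Clark-Ocone formula (\cite[Proposition 1.3.14]{Nualart}, applied with the independent past $(B(v))_{v\leq0}$ frozen) reads
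\begin{equation}
\label{eq:CO}
\E_u[F]=\E_0[F]+\int_0^u\E_v[D_vF]\cdot dB(v),\qquad u\in[0,T].
\end{equation}

We use the stochastic Fubini theorem in the following form (\cite{Veraar}; see also \cite[Section 2]{Krylov}). Let $(E,\mathcal E,\mu)$ be a $\sigma$-finite measure space, and let $Z$ be $\real^d$-valued and $\mathcal E\otimes\mathcal P$-measurable, with
\begin{equation}
\label{eq:Fubini}
\int_E\E\Big[\Big(\int_0^T|Z(e,u)|^2du\Big)^{1/2}\Big]\mu(de)<\infty .
\end{equation}
Then $\int_E\int_0^TZ(e,u)\cdot dB(u)\,\mu(de)$ and $\int_0^T\int_EZ(e,u)\,\mu(de)\cdot dB(u)$ are well defined and almost surely equal.

Finally, let $h$ be an elementary predictable process with values in $W^{m,p}$, $m\in\real$. Apply the scalar Burkholder-Davis-Gundy inequality and H\"older's inequality to $(\Lambda^mh(u))(x)$, and integrate in $x$. This gives
\begin{equation}
\label{eq:BDG}
\E\Big\|\int_0^th(u)\,dB_j(u)\Big\|_{m,p}^p\leq C_p\,T^{p/2-1}\int_0^t\E\|h(u)\|_{m,p}^p\,du .
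\end{equation}
The It\^o integral therefore extends, with the same bound, to all predictable $h\in L^p([0,t]\times\Omega;W^{m,p})$. It commutes with $\Lambda^s$ and with $\langle\cdot,\psi\rangle$, since it does so on elementary processes.

\section{Main result}
\label{section:main}

\begin{assumption}
\label{assumption:main}
The numbers $m,\alpha\in\real$ and $p\geq2$ satisfy $1/2-H\alpha-1/p>0$, and $f$ is an adapted element of $\D_p^{1,m-\alpha,p}$.
\end{assumption}

\begin{notations}
For $0\leq u<r\leq T$ and $j\in\{1,\dots,d\}$, put
\[
f^a(r,u):=\E_u[f(r)],\qquad g_j(r,u):=\E_u[D^j_uf(r)],
\]
and define the random operators
\begin{align*}
(Q_{u,r}h)(x)&:=\big(P_{\frac1{2H}(r-u)^{2H}}h\big)\big(W^{2,H}(u,r)+x\big),\\
(R^j_{u,r}h)(x)&:=(r-u)^{H-1/2}\,\big(P_{\frac1{2H}(r-u)^{2H}}\partial_jh\big)\big(W^{2,H}(u,r)+x\big).
\end{align*}
\end{notations}

\begin{theorem}[Coutin, Duboscq and R\'eveillac]
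\label{thm:main}
Under Assumption \ref{assumption:main}, for every $t\in[0,T]$, almost surely,
\begin{align}
\int_0^tf(r,W^H(r)+\cdot)\,dr={}&\int_0^tQ_{0,r}f^a(r,0)\,dr\nonumber\\
&+\sumj\int_0^t\!\int_u^tR^j_{u,r}f^a(r,u)\,dr\,dB_j(u)\nonumber\\
&+\sumj\int_0^t\!\int_u^tR^j_{u,r}g_j(r,u)\,dr\,du\nonumber\\
&+\sumj\int_0^t\!\int_u^tQ_{u,r}g_j(r,u)\,dr\,dB_j(u).\label{eq:main}
\end{align}
The four terms $J_1(t),\dots,J_4(t)$ on the right are continuous functions of $t$ with values in $L^p(\Omega;W^{m,p})$, and
\begin{equation}
\label{eq:bound}
\sup_{t\in[0,T]}\|J_i(t)\|_{L^p(\Omega;W^{m,p})}\leq C\,\|f\|_{\D_p^{1,m-\alpha,p}},\qquad i=1,\dots,4,
\end{equation}
with $C=C(T,H,d,p,\alpha)$. In particular, (\ref{eq:main}) holds in $L^\infty([0,T];L^p(\Omega;W^{m,p}(\real^d)))$.
\end{theorem}

The left-hand side of (\ref{eq:main}) is defined as a pathwise Bochner integral in $W^{m-\alpha,p}$. That it belongs to $W^{m,p}$ is part of the conclusion.

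\begin{remark}
\label{rem:misprints}
The formula displayed in \cite[Theorem 1]{CDR} differs from (\ref{eq:main}) in its first and last terms. The limits computed at the end of Step 1 in \cite[Section 5]{CDR} add up to (\ref{eq:main}), so the differences are misprints. Both corrections are needed. To see this, take $t>0$ and $\phi\in\mathcal C_c^\infty(\real^d)$ with $\int\phi=1$. The two fields below belong to every $\D_p^{1,s,p}$, by truncation and discretization of $r$.
\begin{itemize}
\item[(i)] The first term is printed as $\int_0^tP_{\frac1{2H}r^{2H}}f(r,W^H(r)+\cdot)\,dr$. Let $f(r,x)=\phi(x)$, so that $g_j=0$, and let $cr^{2H}I_d$ be the covariance of $W^H(r)$. Taking expectations would give $\int_0^tP_{cr^{2H}}\phi\,dr=\int_0^tP_{(c+\frac1{2H})r^{2H}}\phi\,dr$. The Fourier transform shows that this is false.
\item[(ii)] The last term is printed with a minus sign and an extra factor $(r-u)^{H-1/2}$. Let $f(r,x)=B_1(r)\phi(x)$ and integrate in $x$. The left-hand side gives $\int_0^tB_1(r)\,dr=\int_0^t(t-u)\,dB_1(u)$, while $J_1$, $J_2$ and $J_3$ give $0$. This agrees with $J_4$, whereas the printed term gives $-(H+\frac12)^{-1}\int_0^t(t-u)^{H+1/2}dB_1(u)$.
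\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{section:proof}

The operator $\Lambda^{m-\alpha}$ commutes with every operation in (\ref{eq:main}). Replacing $f$ by $\Lambda^{m-\alpha}f$, we may thus assume that $m=\alpha$. Then $f\in\D_p^{1,0,p}$ is a function of $(r,\omega,y)$. We fix $t\in[0,T]$.

\medskip
\noindent\textbf{Step 1: the identity against a test function.}
Let $\psi$ be a Schwartz function. For $(r,y)\in[0,t]\times\real^d$ put
\[
F:=f(r,y),\qquad G:=\psi(y-W^H(r)).
\]
For almost every $(r,y)$, both variables are $\mathcal F_r$-measurable and belong to $\D^{1,2}$. For $F$ this follows from adaptedness and (\ref{eq:pointwise}). The variable $G$ is a smooth function of Wiener integrals, with
\[
D^j_uG=-(r-u)^{H-1/2}\,\partial_j\psi(y-W^H(r)),\qquad 0<u<r .
\]
Write $F_u=\E_u[F]$ and $F'_u=\E_u[D_uF]$, and similarly for $G$. By (\ref{eq:CO}) and It\^o's product rule on $[0,r]$,
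\begin{equation}
\label{eq:product}
FG=F_0G_0+\int_0^rF_u\,G'_u\cdot dB(u)+\int_0^rF'_u\cdot G'_u\,du+\int_0^rG_u\,F'_u\cdot dB(u).
\end{equation}
By definition, $F_u=f^a(r,u)(y)$ and $(F'_u)_j=g_j(r,u)(y)$. Formula (\ref{eq:conditioning}), applied to $\psi$ and to $\partial_j\psi$, gives
\begin{align*}
G_u&=\big(P_{\frac1{2H}(r-u)^{2H}}\psi\big)\big(y-W^{2,H}(u,r)\big),\\
(G'_u)_j&=-(r-u)^{H-1/2}\,\big(P_{\frac1{2H}(r-u)^{2H}}\partial_j\psi\big)\big(y-W^{2,H}(u,r)\big).
\end{align*}
As $P_\tau$ is symmetric and $\partial_j$ is antisymmetric, we have, for every $\omega$ and every $h\in L^p(\real^d)$,
\begin{equation}
\label{eq:duality}
\int_{\real^d}h(y)\,G_u\,dy=\langle Q_{u,r}h,\psi\rangle,\qquad\int_{\real^d}h(y)\,(G'_u)_j\,dy=\langle R^j_{u,r}h,\psi\rangle .
\end{equation}

We now check that (\ref{eq:product}) can be integrated in $(r,y)$. Let $\|\cdot\|_2$ be the norm of $L^2(\Omega)$. Doob's inequality gives $\|\sup_u|F_u|\|_2\leq2\|F\|_2$, and It\^o's isometry gives $\E\int_0^r|F'_u|^2du\leq\|F\|_2^2$. The same bounds hold for $G$. By the Cauchy-Schwarz inequality, each of the variables
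\[
|FG|,\quad|F_0G_0|,\quad\Big(\int_0^r|F_uG'_u|^2du\Big)^{1/2},\quad\int_0^r|F'_u|\,|G'_u|\,du,\quad\Big(\int_0^r|G_uF'_u|^2du\Big)^{1/2}
\]
therefore has expectation at most $2\|F\|_2\|G\|_2$. As a function of $(r,y)$, $\|F\|_2$ belongs to $L^p([0,t]\times\real^d)$, because $p\geq2$. Moreover
\[
|G|\leq C_\psi\,(1+|W^H(r)|)^{d+1}(1+|y|)^{-d-1},
\]
so $\|G\|_2$ belongs to $L^{p'}([0,t]\times\real^d)$. Hence $\|F\|_2\|G\|_2$ is integrable. Thus (\ref{eq:Fubini}) holds for the two stochastic integrals in (\ref{eq:product}), and the ordinary Fubini theorem applies to the other terms.

Integrating (\ref{eq:product}) over $[0,t]\times\real^d$, and using (\ref{eq:idea}) and (\ref{eq:duality}), we obtain almost surely
\begin{align}
\int_0^t\langle f(r,W^H(r)+\cdot),\psi\rangle\,dr={}&\int_0^t\langle Q_{0,r}f^a(r,0),\psi\rangle\,dr\nonumber\\
&+\sumj\int_0^t\!\int_u^t\langle R^j_{u,r}f^a(r,u),\psi\rangle\,dr\,dB_j(u)\nonumber\\
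&+\sumj\int_0^t\!\int_u^t\langle R^j_{u,r}g_j(r,u),\psi\rangle\,dr\,du\nonumber\\
&+\sumj\int_0^t\!\int_u^t\langle Q_{u,r}g_j(r,u),\psi\rangle\,dr\,dB_j(u).\label{eq:weak}
\end{align}

\medskip
\noindent\textbf{Step 2: convergence of the integrals in $W^{m,p}$.}
Every $dr$-integral on the right of (\ref{eq:main}) has the form $\int_u^tK_{u,r}h(r,u)\,dr$, where $K$ is $Q$ or $R^j$, and $h$ is $f^a$ or $g_j$. By Lemma \ref{lemma:kernel} below, the norm of $K_{u,r}:L^p\to W^{m,p}$ is at most $k(r-u)$, for a deterministic function $k\in L^{p'}(0,T)$. H\"older's inequality gives
\begin{equation}
\label{eq:Holder}
\E\Big[\Big(\int_u^t\|K_{u,r}h(r,u)\|_{m,p}\,dr\Big)^p\Big]\leq\|k\|_{L^{p'}(0,T)}^p\int_u^t\E\|h(r,u)\|_{L^p}^p\,dr .
\end{equation}
By Jensen's inequality,
\[
\E\|f^a(r,u)\|_{L^p}^p\leq\E\|f(r)\|_{L^p}^p,\qquad\E\|g_j(r,u)\|_{L^p}^p\leq\E\|D^j_uf(r)\|_{L^p}^p .
\]
Taking $u=0$ in (\ref{eq:Holder}) proves (\ref{eq:bound}) for $J_1$. Integrating (\ref{eq:Holder}) in $u$ shows that the inner integrals of $J_2$, $J_3$ and $J_4$, which are predictable, have norm at most $C\|f\|_{\D_p^{1,0,p}}$ in $L^p([0,t]\times\Omega;W^{m,p})$. So these terms are well defined and satisfy (\ref{eq:bound}), by (\ref{eq:BDG}) for $J_2$ and $J_4$, and by the inclusion $L^p(0,t)\subset L^1(0,t)$ for $J_3$.

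For $t'<t$, the increment $J_i(t)-J_i(t')$ is the term $J_i(T)$ built from the field $\mathbf 1_{(t',t]}(r)f(r)$. The norm of this field tends to $0$ with $t-t'$, so (\ref{eq:bound}) also gives the continuity in $t$.

We may now take $\langle\cdot,\psi\rangle$ outside all the integrals in (\ref{eq:weak}). Letting $\psi$ run through a countable dense subset of the Schwartz space yields (\ref{eq:main}). \hfill$\square$

\medskip
It remains to prove the kernel bound. This is the only place where the condition on $(H,\alpha,p)$ is used.

\begin{lemma}
\label{lemma:kernel}
Let $p\geq2$ and $1/2-H\alpha-1/p>0$. There is a deterministic $k\in L^{p'}(0,T)$ such that, for all $0\leq u<r\leq T$, $j\in\{1,\dots,d\}$ and $h\in L^p(\real^d)$,
\[
\|Q_{u,r}h\|_{\alpha,p}+\|R^j_{u,r}h\|_{\alpha,p}\leq k(r-u)\,\|h\|_{L^p}.
\]
\end{lemma}

\begin{proof}
For $\gamma\in\real$ and $0<\tau\leq T^{2H}/(2H)$ we have the classical estimate
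\[
\|P_\tau h\|_{\gamma,p}\leq C\,\tau^{-\gamma_+/2}\,\|h\|_{L^p}.
\]
Indeed, for $\gamma\leq0$ it holds because $P_\tau$ is a contraction of $L^p$. For $\gamma=2n$ with $n$ a positive integer, $\Lambda^{2n}P_\tau=(1-\Delta)^nP_\tau$ is the convolution with a function whose $L^1$-norm is at most $C\tau^{-n}$, by scaling. The remaining cases follow from (\ref{eq:interpolation}).

We use this estimate with $\gamma=\alpha$ and $\gamma=1+\alpha$. Since translations are isometries, the inequality of the lemma holds with
\[
k(v)=C\big(v^{-H\alpha_+}+v^{H-1/2-H(1+\alpha)_+}\big).
\]
We must check that both exponents exceed $-1/p'$. Note that $-1/p'\leq-1/2$. The first exponent exceeds $-1/2$ because $H\alpha<1/2$. If $\alpha<-1$, the second exponent is $H-1/2>-1/2$. If $\alpha\geq-1$, it is $-1/2-H\alpha$, and the inequality $-1/2-H\alpha>-1/p'$ is exactly the hypothesis.
\end{proof}

\end{document}
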